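# The Poisson–Brownian rate of Coutin and Decreusefond from Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutin and Decreusefond proved that a normalized Poisson process of intensity $\lambda$ is within $O(\lambda^{-1/2})$ of Brownian motion, for smooth functionals on the Besov–Liouville spaces $\mathcal I_{\beta,2}$, $\beta<1/2$. The known proofs use infinite-dimensional Stein theory and Malliavin calculus. We give a one-page proof, valid for a stronger distance, from Taylor's formula and the superposition of Poisson processes. We also correct the printed constant and reprove the companion estimates, closing a gap in the proof of the Donsker rate.

## 1. The theorem

Write $L^2=L^2[0,1]$ and
$$I^\alpha f(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}f(s)\,ds\qquad(\alpha>0).$$
Let $I^0$ be the identity and $I^{-\alpha}$ the inverse of $I^\alpha$. The Hilbert space $\mathcal I_{\beta,2}$ is defined so that $I^{-\beta}:\mathcal I_{\beta,2}\to L^2$ is an isometric isomorphism.

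All Hilbert spaces below are real and separable. For random vectors $X,Y$ in such a space $H$, Zolotarev's distance [Z] is
$$\zeta_r(X,Y)=\sup_{F\in\mathcal F_r}|\mathbb EF(X)-\mathbb EF(Y)|.$$
Here $\mathcal F_r$ consists of the $r$ times Fréchet differentiable $F:H\to\mathbb R$ whose $r$-th derivative has operator norm at most 1 everywhere.

The distance $\rho_r$ of [CD1] uses a smaller class: all derivatives of orders $1,\dots,r$ must have Hilbert–Schmidt norm at most 1. So $\rho_r\le\zeta_r$. This remains true if the norms in $\rho_r$ are read as operator norms; see [BBCP] for the difference. Both distances are invariant under isometric isomorphisms, so the transfer to $\ell^2$ made in [CD1] does not change them.

Let $N$ be a Poisson process of intensity $\lambda$ on $[0,1]$, let $N_\lambda(t)=\lambda^{-1/2}(N(t)-\lambda t)$, and let $B$ be a standard Brownian motion.

**Theorem 1.** For all $\beta<1/2$ and $\lambda>0$, in the space $\mathcal I_{\beta,2}$,
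$$\rho_3(N_\lambda,B)\le\zeta_3(N_\lambda,B)\le\frac{M_\beta}{6\sqrt\lambda},\qquad M_\beta=\frac{2}{(5-6\beta)(1-2\beta)^{3/2}\,\Gamma(1-\beta)^3}.$$

For $\rho_3$ this is the main result of [CD1], Theorem 9 in the arXiv version. The constant is exactly the one their argument yields. The constant printed there is smaller because of an arithmetic slip, and Section 3 shows that it is false.

### Previous proofs

The question goes back to Barbour [Ba], who worked in the space of càdlàg functions. I know of two proofs of the rate in $\mathcal I_{\beta,2}$.

* Coutin and Decreusefond [CD1] transfer Wiener measure to $\ell^2$ and identify the generator of its Ornstein–Uhlenbeck semigroup. They prove an abstract Stein bound involving partial traces, and verify its hypothesis by Malliavin integration by parts.
* Bourguin, Campese and Dang [BCD, Theorem 5] give a shorter deduction from their general bounds for Hilbert-valued Poisson chaos. Those bounds rest on Stein's equation on an abstract Wiener space, exchangeable pairs, Gamma calculus and product formulae.

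### What is new

The contribution is the proof in Section 2, which is complete in itself. It uses no Stein equation, semigroup, integration by parts, trace or chaos expansion. It needs only an operator-norm bound on the third derivative of the test function.

Its two ingredients are classical. One is Lindeberg's replacement argument [L], used in infinite dimensions by Zolotarev [Z] and many others. The other is to split a Poisson sum into many small independent pieces, as in the scalar Berry–Esseen bounds of [M, KS]. Proposition 3 below may well be folklore. What I have not seen before is the observation that these ingredients give all of Theorem 1, including the constant.

Sections 3–5 are supplements. The counterexamples in Section 3 and the estimate in Theorem 4(b) appear to be new.

## 2. The proof

**Lemma 2 (Lindeberg).** Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent centered random vectors in $H$ with finite third moments. Suppose $X_i$ and $Y_i$ have the same covariance for each $i$. Then
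$$\zeta_3\Big(\sum_i X_i,\sum_i Y_i\Big)\le\frac16\sum_i\big(\mathbb E\|X_i\|^3+\mathbb E\|Y_i\|^3\big).$$

*Proof.* Every bounded bilinear form $Q$ satisfies $\mathbb EQ[X_i,X_i]=\mathbb EQ[Y_i,Y_i]$. This is clear after projecting on finitely many coordinates, and follows in general by dominated convergence. For $F\in\mathcal F_3$, Taylor's formula gives
$$\big|F(x+h)-F(x)-DF(x)[h]-\tfrac12D^2F(x)[h,h]\big|\le\tfrac16\|h\|^3.\tag{1}$$
Hence, for every $x\in H$,
$$|\mathbb EF(x+X_i)-\mathbb EF(x+Y_i)|\le\tfrac16\big(\mathbb E\|X_i\|^3+\mathbb E\|Y_i\|^3\big).$$
Apply this conditionally on $x=\sum_{j<i}X_j+\sum_{j>i}Y_j$, and sum over $i$. ∎

**Proposition 3.** Let $K,K_1,K_2,\dots$ be i.i.d. in $H$ with $\mathbb E\|K\|^3<\infty$. Let $\nu_t$ be an independent Poisson variable of mean $t$, and put
$$P_t=K_1+\dots+K_{\nu_t}-t\,\mathbb EK.$$
Let $Z$ be a centered Gaussian vector with $\mathbb E\langle Z,f\rangle^2=\mathbb E\langle K,f\rangle^2$ for all $f\in H$. Then
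$$\zeta_3\big(P_\lambda/\sqrt\lambda,\;Z\big)\le\frac{\mathbb E\|K\|^3}{6\sqrt\lambda}.$$

*Proof.* Put $t=\lambda/n$. In law, $P_\lambda$ is a sum of $n$ independent copies of $P_t$, and $\sqrt\lambda\,Z$ is a sum of $n$ independent copies of $\sqrt t\,Z$. Both $\langle P_t,f\rangle$ and $\langle\sqrt t\,Z,f\rangle$ have mean zero and variance $t\,\mathbb E\langle K,f\rangle^2$. So Lemma 2 gives
$$\zeta_3\big(P_\lambda/\sqrt\lambda,\;Z\big)\le\frac1{6\sqrt\lambda}\Big(\frac{\mathbb E\|P_t\|^3}{t}+\sqrt t\;\mathbb E\|Z\|^3\Big).$$
The last moment is finite, because in coordinates $\mathbb E\|Z\|^4=\sum_{i,j}\mathbb EZ_i^2Z_j^2\le3(\mathbb E\|K\|^2)^2$. Minkowski's inequality, applied conditionally on $\nu_t$, gives
$$\mathbb E\|P_t\|^3\le\mathbb E(\nu_t+t)^3\;\mathbb E\|K\|^3=\big(t+O(t^2)\big)\,\mathbb E\|K\|^3.$$
Let $n\to\infty$, so that $t\to0$. ∎

*Proof of Theorem 1.* Put
$$k_s(t)=\frac{(t-s)^{-\beta}\,\mathbf 1_{\{t>s\}}}{\Gamma(1-\beta)},\qquad \gamma=\frac12-\beta,\qquad A=\frac1{(1-2\beta)\Gamma(1-\beta)^2}.$$
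Then $\|k_s\|_{L^2}^2=A(1-s)^{2\gamma}$, and Euler's beta integral gives $I^{-\beta}\mathbf 1_{(s,1]}=k_s$.

The process $N$ has $\nu_\lambda$ jumps, at independent uniform points $U_i$ of $[0,1]$. Since the bounded operator $I^{|\beta|}$ commutes with $L^2$-valued integrals,
$$I^{-\beta}N_\lambda=\frac1{\sqrt\lambda}\Big(\sum_{i\le\nu_\lambda}k_{U_i}-\int_0^1k_s\,ds\Big),\qquad I^{-\beta}B=\int_0^1k_s\,dB_s.$$
With $K=k_{U_1}$, the first vector is $P_\lambda/\sqrt\lambda$. The second is $Z$, since its inner product with $f$ is centered Gaussian with variance $\int_0^1\langle k_s,f\rangle^2ds$. Proposition 3 now gives the theorem, because
$$\mathbb E\|K\|^3=A^{3/2}\int_0^1(1-s)^{3\gamma}\,ds=M_\beta.\qquad∎$$

## 3. Sharpness and the printed constant

The factor $1/6$ in Proposition 3 is optimal. Equality holds for $H=\mathbb R$, $K\ge0$ and $F(x)=x^3/6$.

For a lower bound in Theorem 1, take a unit vector $f\in L^2$. The function $F(x)=\sin\langle x,f\rangle$ is admissible for $\rho_3$. The variable $\xi=\langle k_{U_1},f\rangle$ is bounded, and
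$$\mathbb Ee^{i\langle P_\lambda,f\rangle/\sqrt\lambda}
=\exp\Big(\lambda\,\mathbb E\big[e^{i\xi/\sqrt\lambda}-1-i\xi/\sqrt\lambda\big]\Big)
=\exp\Big(-\frac{\mathbb E\xi^2}2-\frac{i\,\mathbb E\xi^3}{6\sqrt\lambda}+O(\lambda^{-1})\Big).$$
Since $\mathbb EF(Z)=0$, taking imaginary parts gives
$$\liminf_{\lambda\to\infty}6\sqrt\lambda\,\rho_3(N_\lambda,B)\ge|\mathbb E\xi^3|\,e^{-\mathbb E\xi^2/2}.\tag{2}$$
For $f=1$ the right side is positive. So the order $\lambda^{-1/2}$ is exact for every $\beta$. In particular, the second factor $\lambda^{-1/2}$ in the statement of [CD1, Theorem 9] is a misprint.

The proof in [CD1] arrives at the same bound as ours, namely $(6\sqrt\lambda)^{-1}\int_0^1\|k_s\|^3ds$. It then evaluates the integral as
$$\frac{(1-\beta)^{3/2}}{5/2-3\beta}\,c_{1-\beta}^3,\qquad\text{where }c_{1-\beta}^2=\frac{A}{2(1-\beta)}.$$
This equals $2^{-3/2}M_\beta$ rather than $M_\beta$, and the theorem is false with that value. At $\beta=0$ and $f=1$, the right side of (2) is $e^{-1/6}/4>0.21$, whereas $2^{-3/2}M_0<0.15$. By continuity it also fails for small $\beta>0$.

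The same slip underlies the rounded bound $c_{1-\beta}^3/(6\sqrt\lambda)$, which is quoted in [CD2]. That bound does not hold for all $\beta<1/2$ either. For $\beta=-1$ and $f(t)=\sqrt3\,t$, we have $\mathbb E\xi^3=43\sqrt3/2240$ and $\mathbb E\xi^2\le1/12$. The right side of (2) then exceeds $0.031$, whereas $c_2^3=12^{-3/2}<0.025$. For $0\le\beta<1/2$ the rounded bound is established neither in [CD1] nor here. In that range $M_\beta<1.14\,c_{1-\beta}^3$.

## 4. Linear interpolation and Donsker's theorem

Let $0<\beta<1/2$, so that $0<\gamma<1/2$. Let $B_m^\dagger$ be the linear interpolation of $B$ at the points $j/m$. Let $B_m^\sharp$ be the interpolated random walk with steps $\varepsilon_j/\sqrt m$, where the $\varepsilon_j$ are independent symmetric signs. Constants $C$ depend only on $\beta$.

**Theorem 4.** In $\mathcal I_{\beta,2}$:

(a) $\zeta_2(B_m^\dagger,B)\le\frac A2\,m^{-2\gamma}$.

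(b) $\zeta_3(B_m^\sharp,B_m^\dagger)\le C\,(m^{-1}+m^{-1/2-3\gamma})\log(2m)$.

Since $\rho_3\le\min(\zeta_2,\zeta_3)$ and the bound in (b) is $o(m^{-2\gamma})$, it follows that
$$\rho_3(B_m^\sharp,B)\le(1+o(1))\,\tfrac A2\,m^{-2\gamma}.\tag{3}$$

Part (a) and (3) give the bounds of [CD1, Theorems 10 and 11], with the same constants. The proof of (3) in [CD1] takes the slopes of the walk to be $\pm m^{-1/2}$ instead of $\pm m^{1/2}$. Once this is corrected, its remainder has order $m^{-1/2}$, which gives (3) only for $\beta>1/4$. Part (b) closes this gap.

*Proof.* Set $k_s=0$ for $s\ge1$. Let $s,t\ge0$ and $\delta=|s-t|$. Using $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$,
$$\Gamma(1-\beta)^2\|k_s-k_t\|^2\le\int_0^\delta u^{-2\beta}du+\int_0^\infty\big(u^{-2\beta}-(u+\delta)^{-2\beta}\big)du=\frac{2\delta^{1-2\beta}}{1-2\beta}.$$
That is,
$$\|k_s-k_t\|^2\le2A|s-t|^{2\gamma}.\tag{4}$$
For $j\ge1$ put $J_j=[\frac{j-1}m,\frac jm]$ and $v_j=\sqrt m\int_{J_j}k_s\,ds$, so that $v_j=0$ for $j>m$. Extend $B$ to $[0,\infty)$, take it independent of the signs, and put $g_j=\sqrt m\int_{J_j}dB$. Then
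$$I^{-\beta}B_m^\dagger=Z_m:=\sum_j g_jv_j,\qquad I^{-\beta}B_m^\sharp=\sum_j\varepsilon_jv_j.$$

(a) We have $Z-Z_m=\sum_j\int_{J_j}(k_s-\sqrt m\,v_j)\,dB_s$. Each integrand has mean zero on its interval, so this centered Gaussian vector is independent of $Z_m$. A first-order Taylor expansion at $Z_m$, together with (4), gives
$$\zeta_2(Z_m,Z)\le\frac12\mathbb E\|Z-Z_m\|^2=\frac m4\sum_{j=1}^m\iint_{J_j^2}\|k_s-k_t\|^2\,ds\,dt\le\frac A2m^{-2\gamma}.$$

(b) We use the standard device of smoothing by the Gaussian summands in Lindeberg's scheme, as in [Bo]. Averaging over a coarser time scale also appears in [CD3].

Fix $F\in\mathcal F_3$ and $j\le m$, and put
$$W=\sum_{i<j}\varepsilon_iv_i+\sum_{i>j}g_iv_i,\qquad\Delta_j(w)=\mathbb EF(W+\varepsilon_jw)-\mathbb EF(W+g_jw).$$
By telescoping, we must bound $\sum_{j\le m}\Delta_j(v_j)$. From (1), $|\Delta_j(w)|\le\|w\|^3$.

Let $u=\sum_{i>j}b_iv_i$ be a finite sum, and put $\eta=\sum_{i>j}b_ig_i$. Apply the scalar identity $\mathbb E\varphi'(g)=\mathbb E\,g\varphi(g)$ to each $g_i$ with $i>j$. This gives
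$$D\Delta_j(w)[u]=\mathbb E\big[\eta\,\varepsilon_jF(W+\varepsilon_jw)\big]-\mathbb E\big[\eta\,g_jF(W+g_jw)\big].$$
Expand $F$ at $W$ by (1). The variables $\varepsilon_j$ and $g_j$ are independent of $(\eta,W)$ and have the same first three moments, so the polynomial terms cancel. Their fourth moments are 1 and 3, so
$$|D\Delta_j(w)[u]|\le\tfrac{1+3}6\,\mathbb E|\eta|\,\|w\|^3\le\|b\|_{\ell^2}\|w\|^3.\tag{5}$$

Choose $q$ with $m\le2^q<2m$, and define
$$w_\ell=v_j-2^{-\ell}\sum_{i=j+1}^{j+2^\ell}v_i\quad(0\le\ell\le q),\qquad w_{q+1}=v_j.$$
By (4) and $\|v_j\|^2\le A/m$, we have $\|w_\ell\|\le Cm^{-1/2}(2^\ell/m)^\gamma$ for all $\ell\le q+1$. Each difference $w_{\ell+1}-w_\ell$ has the form $u$ above, with $\|b\|_{\ell^2}\le2\cdot2^{-\ell/2}$.

Start from $|\Delta_j(w_0)|\le\|w_0\|^3$ and integrate (5) along the segments $[w_\ell,w_{\ell+1}]$. This gives
$$|\Delta_j(v_j)|\le Cm^{-3/2}\sum_{\ell=0}^q2^{-\ell/2}(2^\ell/m)^{3\gamma}\le C(q+1)\,m^{-3/2}\big(m^{-3\gamma}+m^{-1/2}\big),$$
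because the largest term of a geometric progression is its first or its last. Summing over $j\le m$ proves (b). ∎

## 5. The Stein statements of [CD1]

Nothing above uses the abstract bound [CD1, Theorem 8], or the assertion in [CD1, Theorem 9] that the Poisson process satisfies its hypothesis. For completeness, here are direct proofs of both. The arguments are standard.

Let $Z$ be centered Gaussian with covariance operator $S$, and let $T$ be trace class. The hypothesis on a random vector $X$ is that
$$\big|\mathbb E\langle X,G(X)\rangle-\mathbb E\operatorname{tr}(T\,DG(X))\big|\le\alpha\sup_x\|D^2G(x)\|\tag{6}$$
for all $G:H\to H$ with bounded first and second derivatives. Taking finite-rank projections for $G$ shows that $\mathbb E\|X\|^2=\operatorname{tr}T<\infty$.

**The Poisson process satisfies (6).** Let $X=P_\lambda/\sqrt\lambda$, with $K$ independent of $X$. The identity $j\,\mathbb P(\nu_\lambda=j)=\lambda\,\mathbb P(\nu_\lambda=j-1)$ gives
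$$\mathbb E\langle X,G(X)\rangle=\sqrt\lambda\;\mathbb E\big\langle K,\,G(X+K/\sqrt\lambda)-G(X)\big\rangle.$$
Taylor's formula then yields (6) with $T=S$ and $\alpha=\mathbb E\|K\|^3/(2\sqrt\lambda)$.

**Condition (6) implies $\rho_3(X,Z)\le\frac12\|T-S\|_1+\frac\alpha3$,** where $\|\cdot\|_1$ is the trace norm. Take $Z$ independent of $X$ and $F$ admissible for $\rho_3$. Put $Y_u=uX+\sqrt{1-u^2}\,Z$ and $\phi(u)=\mathbb EF(Y_u)$. Scalar Gaussian integration by parts in an eigenbasis of $S$ gives, for $0<u<1$,
$$\phi'(u)=\mathbb E\langle X,\nabla F(Y_u)\rangle-u\,\mathbb E\operatorname{tr}\big(S\,D^2F(Y_u)\big).$$
Applying (6) conditionally on $Z$ gives $|\phi'(u)|\le u\|T-S\|_1+\alpha u^2$. Now integrate over $[0,1]$.

If $\alpha=0$, the size of $D^3F$ plays no role. The bound then extends to $\rho_2$ by projecting on finitely many coordinates and mollifying.
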